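# The Ozsváth–Szabó invariants of a normal connected sum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jabuka and Mark gave product formulae for the Ozsváth–Szabó invariants of a fiber sum along surfaces of self-intersection zero. We prove a closed formula for the sum along surfaces of arbitrary self-intersections $n$ and $-n$, in every positive genus and every spin$^c$ structure. For $n=0$ it eliminates the undetermined factors in their formula and supplies terms missing from its $b^+=1$ version. We also show that the sum over rim tori can be removed whenever $U$ or a class in $H_1(\Sigma)$ is inserted. Without such an insertion, the unaveraged vanishing theorem they expected is false.

## 1. Introduction

Let $\Sigma$ be a closed connected oriented surface of genus $g\ge1$. Suppose it is embedded in closed oriented smooth 4-manifolds $M_+$ and $M_-$ with self-intersections $n\ge 0$ and $-n$. If $n=0$, assume that $[\Sigma]$ has infinite order in both.

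Let $N$ be the disc bundle over $\Sigma$ of Euler number $n$, let $\bar N$ be $N$ with reversed orientation, and put $Y_n=\partial N$. Write
$$M_+=N\cup Z_+,\qquad M_-=Z_-\cup\bar N,\qquad X=Z_-\cup_{Y_n}Z_+ .$$
Then $X$ is the *normal connected sum*. A *rim torus* is the preimage in $Y_n$ of a circle in $\Sigma$. The Poincaré duals of rim tori generate a subgroup $\mathcal R\subset H^2(X)$. We also write $\Sigma$ for the dual of $[\Sigma]$.

The Ozsváth–Szabó invariant $\Phi_{M,\mathfrak s}$ is a functional on $\mathbb A(M)=\Lambda^*(H_1(M)/\mathrm{tors})\otimes\mathbb Z[U]$, defined up to sign. As in [JM], formulae that add such invariants are asserted for a suitable choice of these signs. The proof specifies the choice.

### Previous results

The best previous result is that of Jabuka and Mark [JM, Theorems 1.1, 1.4, 1.8, 1.9]. They express $\sum_{h\in\mathcal R}\Phi_{X,\mathfrak s+h}$ through the invariants of $M_\pm$ when $n=0$. For $g>1$ and $c_1(\mathfrak s)\cdot\Sigma=0$, their formula contains undetermined factors $u_{\beta,0}$. They expected its consequences for simple type to hold without summing over $\mathcal R$, and proved this under extra hypotheses on relative invariants [JM, §11]. Finashin [F] treats extremal spin$^c$ structures, and Juhász and Zemke [JZ] treat concordance surgery along tori.

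In Seiberg–Witten theory there are product formulae for $n=0$ when $g=1$ [MMS, T], when $|c_1\cdot\Sigma|=2g-2$ [MST], and when $c_1\cdot\Sigma\ne0$ [MW]. For $n\ge 2g-1$ there is a vanishing theorem [OS7]. I know of no earlier general product formula for $n\neq0$ in either theory.

### The product formula

Put $B=\mathbb A(\Sigma)$. Let $a_i,b_i$ be a symplectic basis of $H_1(\Sigma)$, with the sign convention fixed in (F5) below, and put $\theta_i=a_ib_i$. In the graded tensor product $B\otimes B$ write $y'=y\otimes1$ and $y''=1\otimes y$. Set
$$\omega_i=b_i'a_i''-a_i'b_i'',\qquad \Delta_i=(a_i'-a_i'')(b_i'-b_i'')=\theta_i'+\theta_i''+\omega_i .$$
Define $D^\pm_d$ and $E$ in $B\otimes B$ by
$$\sum_{d}D_d^\pm\lambda^d=\frac{\prod_{i=1}^g\bigl(1\pm\lambda\omega_i-\lambda^2(U'\mp\theta_i')(U''\mp\theta_i'')\bigr)}{(1-\lambda U')(1-\lambda U'')},\tag{1}$$
$$E=\frac{\prod_i(\Delta_i-U'+U'')-\prod_i(\Delta_i+U'-U'')}{U'-U''}.$$
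Thus $D_d^\pm$ has degree $2d$ and vanishes for $d<0$, and $E$ has degree $2g-2$.

Let $\mathfrak s$ be a spin$^c$ structure on $X$. If $\mathfrak s|_{Y_n}$ does not extend over $N$, then $c_1(\mathfrak s)$ is nonzero on a rim torus, and $\Phi_{X,\mathfrak s}=0$ by adjunction. Otherwise choose an extension $\mathfrak t$. Gluing $\mathfrak t$ to $\mathfrak s|_{Z_\pm}$ gives structures $\mathfrak s_\pm$ on $M_\pm$. Put
$$x=c_1(\mathfrak t)\cdot\Sigma,\qquad s_m=\tfrac12\bigl(x+(2m+1)n\bigr).$$
Fix homogeneous $\alpha_\pm\in\mathbb A(Z_\pm)$. The products $\alpha_+\alpha_-$ span $\mathbb A(X)$. Define functionals on $B$ by
$$\varphi_m^\pm(z)=\Phi_{M_\pm,\ \mathfrak s_\pm\pm m\Sigma}(z\alpha_\pm),$$
and write $(\varphi\otimes\psi)(y'z'')=\varphi(y)\psi(z)$.

**Theorem A.** *Suppose $b^+(M_\pm)\ge2$. For all $g\geq 1$, $n\ge 0$ and $x$,*
$$\begin{aligned}\pm\sum_{h\in\mathcal R}\Phi_{X,\mathfrak s+h}(\alpha_+\alpha_-)=\sum_{m\in\mathbb Z}\Bigl[&(\varphi^+_m\otimes\varphi^-_{m+1})(D^+_{g-1-s_m})+(\varphi^+_m\otimes\varphi^-_m)(E)\\&+(-1)^{g-1}(\varphi^+_m\otimes\varphi^-_{m-1})(D^-_{g-1+s_{m-1}})\Bigr].\end{aligned}\tag{2}$$
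*When $n=x=0$, this is asserted up to translating $\mathfrak s$ on the left by a multiple of $\Sigma$, an ambiguity inherited from the gluing theorem of [JM].*

*When $n=0$, the hypothesis on $b^+$ can be dropped. For a manifold with $b^+=1$ one then uses the coefficients of the perturbed invariant of [JM].*

For $g=1$ and $n=x=0$, the three kernels are $1,-2,1$, which is the known torus formula. For $g\ge2$ and summands of simple type, only $D_0^\pm=1$ contribute. So for every $n$ the right side is then a signed sum of products of invariants whose classes satisfy
$$(c_1\cdot\Sigma\text{ in }M_+,\ c_1\cdot\Sigma\text{ in }M_-)=\pm(2g-2-n,\ 2g-2+n).$$

For $n=0$ and $x>0$, the formula of [JM] has only terms of degree $2g-2-x$, corresponding to $D^+$. Example 6.1 shows that further terms are necessary, so that [JM, Theorem 1.9] needs correction when $b^+=1$.

### Removing the sum over rim tori

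**Theorem B.** *Suppose $b^+(M_\pm)\ge2$, and let $z\in B$ be homogeneous of positive degree. For every $\alpha\in\mathbb A(X)$, the number $\Phi_{X,\mathfrak s+h}(z\alpha)$ is independent of $h\in\mathcal R$. It is therefore zero if $\mathcal R$ is infinite, and is computed by (2), divided by $|\mathcal R|$, otherwise.*

A manifold has *$\mathbb A(\Sigma)$-simple type* if its invariants vanish on all such $z\alpha$. In (2) we may absorb $z$ into either $\alpha_+$ or $\alpha_-$. This gives the following.

**Corollary.** *Suppose $b^+(M_\pm)\ge 2$. If one of $M_\pm$ has $\mathbb A(\Sigma)$-simple type, so does $X$. In particular, if one of $M_\pm$ has simple type and $b_1(X)=0$, then $X$ has simple type.*

For these summands this removes the "strong simple type" hypothesis from [JM, Theorem 11.3(1)]. The other part of the expectation in [JM, §11] was that a fiber sum of manifolds of simple type has no basic class with $|c_1\cdot\Sigma|<2g-2$. That part is false.

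**Theorem C.** *For every $g\ge3$ there are simply connected $M_\pm$ of simple type, with $b^+\ge2$ and $n=0$, such that $X$ has a basic class with $c_1\cdot\Sigma=2(g-1-2j)$ for each $0\le j\le g-1$.*

### Method

We describe a Floer class on $Y_n$ by its images under all the cobordism maps of $\bar N$. This is a homology-level relative of the mapping cone of [OS5], and Lemma 4.3(a) is a form of the adjunction relation of [OS6]. As in [MW], the gluing formula is then determined by the invariants of ruled surfaces. The main step is to compute these in Heegaard Floer theory (§5). We do so by raising the genus until the blow-up formula forces the answer.

## 2. Algebra

Let $V=B[U^{-1}]$, and let $V_0$ be its part of degree zero. Put
$$q=\prod_i(1+\theta_i/U),\qquad\text{so that}\qquad q^m=\prod_i(1+m\theta_i/U).$$
Let $\operatorname{Res}:V\to\mathbb Z$ be the coefficient of $\theta_1\cdots\theta_gU^{-1}$. The pairing $\operatorname{Res}(zy)$ is perfect in complementary degrees, and $B$ is its own annihilator. Thus homogeneous functionals on $B$ correspond to homogeneous elements of $V/B$.

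Let $f_I^\pm$ range over the ordered products whose $i$-th factor is $1$, $a_i$, $b_i$ or $U\pm\theta_i$. The index $I$ records these choices, and $|I|$ is the degree. For either sign these products form a $\mathbb Z[U]$-basis of $B$. Let $I^*$ be obtained by exchanging the first and fourth choices in every factor. Checking one factor at a time gives
$$q f_I^-=U^{|I|-g}f^+_{I^*}.\tag{3}$$

**Lemma 2.1.** *Let $\nu\ge0$ and $g\ge2\nu+2$.*

*(a) $U^{-\nu}(B\cap q^{-1}B)\cap V_0=0$.*

*(b) For $m\ge1$, no nonzero integer multiple of $q^m$ lies in $U^{-\nu}(B+q^{-1}B)$.*

*Proof.* The group $B$ has basis $U^pf_I^-$ with $p\ge0$. By (3), $q^{-1}B$ has basis $U^pf^-_I$ with $p\ge g-|I|$. An element of both bases has degree $2p+|I|\ge g$, which proves (a).

For (b), expand
$$U^\nu q^m=U^\nu\prod_i\bigl((1+m)-m(U-\theta_i)/U\bigr).$$
The element $U^{-1}\prod_{i\le\nu+1}(U-\theta_i)$ occurs with nonzero coefficient and belongs to neither basis. ∎

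For integers $n\geq 0$ and $x\equiv n \pmod 2$, define
$$w_m=U^{m(x+mn)/2}q^m,\qquad L_m=w_m^{-1}B.$$
Then $w_{m+1}=U^{s_m}q\,w_m$. A sequence $p_m\in V/L_m$ is *linked* if, for every $m$, the terms $p_m$ and $p_{m+1}$ have a common lift to $V$.

Reversing the orientation of $\Sigma$ changes the signs of $x,m,\theta_i,\omega_i$. It multiplies the right side of (2) by $(-1)^{g-1}$. **We therefore assume $x\ge0$ whenever $n=0$.**

## 3. Results used from Heegaard Floer theory

We complete $HF^-$ and $HF^\infty$ with respect to $U$ and work with homogeneous elements. Let $\tau:HF^+\to HF^-$ be the connecting map. Koszul signs, which depend only on parities, are included in the symbol $\pm$.

**(F1) Cobordism maps** [OS2]. These maps are defined up to sign. They respect the long exact sequence and the actions of $U$ and $H_1$, and they satisfy the composition law and the degree formula. They vanish on $HF^\infty$ if $b^+>0$. Blowing up, with $c_1$ equal to $2\ell+1$ on the exceptional sphere, multiplies the map by $\pm U^{\ell(\ell+1)/2}$.

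**(F2) Coefficients** [OS1, §8; OS2, Theorem 3.9; JM, §§2, 3, 8 and Theorem 9.4]. For $n>0$ we use $\mathbb Z$. On $Y_0=\Sigma\times S^1$ we use twisted coefficients
$$\Gamma=\mathbb Z[t^{\pm1}]\ \text{ if }x>0,\qquad \Gamma=\mathbb Z((t))\ \text{ if }x=0.$$
Rim tori act trivially and $t$ records the class of $\Sigma$. Then $HF^\infty(Y_0,\mathfrak t)=0$, and a power of $U$ annihilates $HF^+(Y_0,\mathfrak t)$.

Twisted maps are labelled by spin$^c$ structures relative to $Y_0$. Adding $\Sigma$ to the label multiplies the map by $\pm t$. In a composite across $Y_0$, the coefficient of $t^0$ is the term for the glued structure, summed over rim tori, and it obeys the degree formula. The opposite completion $\mathbb Z((t^{-1}))$ is covered by reversing the orientation of $\Sigma$.

**(F3) The surgery triangle** [OS1, §9; JM, Theorem 9.1]. The manifold $Y_n$ is $n$-surgery on the Borromean knot $K\subset Y^\#=\#^{2g}S^1\times S^2$. There is an exact sequence
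$$HF^+(Y^\#)\to HF^+(Y_n)\to HF^+(Y_{n+1}),$$
whose maps are signed sums of 2-handle cobordism maps. For $n=0$ all three groups have coefficients in $\Gamma$.

**(F4) Definite cobordisms** [OS3, §9]. As $B$-modules, $HF^-(Y^\#)=B$, $HF^\infty(Y^\#)=V$ and $HF^+(Y^\#)=V/B$. For $n>0$, the negative definite 2-handle cobordism $Y_n\to Y^\#$ induces an isomorphism on $HF^\infty$ in each spin$^c$ structure that is torsion on the boundary.

**(F5) Large surgery** [OS4, §§4, 9; OS5, Theorem 2.3; see also JM, §9.2]. The knot complex of $K$ is
$$\mathcal H=\Lambda^*H^1(\Sigma)\otimes\mathbb Z[U^{\pm1}]$$
with zero differential. The summand $\Lambda^pU^k$ lies at $(i,j)=(-k,p-g-k)$, in grading $i+j$. A class $\gamma\in H_1(\Sigma)$ acts by $\iota_\gamma+U\,PD(\gamma)\wedge$. Our sign convention for the symplectic basis is $PD(a_i)=b_i^*$ and $PD(b_i)=-a_i^*$.

For $n$ large in terms of $g$, and $|s|\le n/2$, the corresponding torsion summands are
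$$HF^\infty(Y_n)=\mathcal H,\qquad HF^+(Y_n)=\mathcal H/\mathcal H\{i<0,\ j<s\}.$$
Let $G$ and $G'$ be the maps to $HF^\circ(Y^\#)$ with $c_1\cdot\Sigma=2s-n$ and $2s+n$. On $HF^\infty$ they are isomorphisms carrying $\mathcal H\{i<0\}$ and $\mathcal H\{j<s\}$, respectively, onto $B$.

We record a consequence. Let $\Omega=a_1^*b_1^*\cdots a_g^*b_g^*$. Since $(U-\theta_i)\cdot a_i^*b_i^*=1$, we have $1=U^gq^{-1}\cdot\Omega$. The top generators of $\mathcal H\{i<0\}$ and $\mathcal H\{j<s\}$ are $U\Omega$ and $U^{1-s-g}=U^{-s}q^{-1}\cdot U\Omega$. They are sent to $\pm1$ by $G$ and $G'$ respectively. Hence
$$G'=\pm U^sq\,G\quad\text{on }HF^\infty.\tag{4}$$
Moreover $HF^\infty\to HF^+$ is onto in this range, and $(G,G')$ is injective on $HF^+$.

**(F6) Gluing** [JM, Theorems 1.5 and 1.6]. Let a closed manifold $M$ with $b^+\geq 2$ be cut along $Y$ into $Z$ and $Z'$, both with $b^+>0$. Then the twisted composite $F^+_{Z'}\tau^{-1}F^-_Z$ computes
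$$\sum_{h\in\delta H^1(Y)}\Phi_{M,\mathfrak s+h}\,e^h$$
up to sign and translation. With perturbed coefficients, in particular with $\Gamma$ on $Y_0$, the condition on $Z$ and $Z'$ is unnecessary. When $b^+(M)=1$, the perturbed composite is by definition the invariant of [JM].

For our cut of $X$, the group $\delta H^1(Y_n)$ is $\mathcal R$ if $n>0$, and $\mathcal R\oplus\mathbb Z\Sigma$ if $n=0$.

## 4. Profiles

Fix $g,n,x$, and abbreviate $HF^\circ(Y_n,\mathfrak t)$ to $HF^\circ$. Let $\mathfrak t_m$ be $\mathfrak t$ plus $m$ times the Thom class. This is $\mathfrak t+m\Sigma$ on $N$ and $\mathfrak t-m\Sigma$ on $\bar N$. Let $e\in HF^-$ be the relative invariant of $(N,\mathfrak t)$.

Write $\langle\cdot\rangle$ for the coefficient of the degree-zero generator of $HF^+(S^3)$ or $HF^\infty(S^3)$. When $n=0$, it also takes the coefficient of $t^0$. Define $B$-linear maps $G_m:HF^+\to V/B$ by
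$$\operatorname{Res}(z\,G_m\xi)=\langle F^+_{\bar N,\mathfrak t_m}(z\xi)\rangle\qquad(z\in B).$$
For $n>0$, define $G_m:HF^\infty\to V$ in the same way, with $z\in V$. The 3-handles of $\bar N$ induce $\pm\operatorname{Res}$. So $G_m$ is the 2-handle map to $HF^\circ(Y^\#)$, up to sign.

Put
$$P_m=w_m^{-1}G_m:HF^+\to V/L_m.$$
We call the sequence $(P_m\xi)_m$ the *profile* of $\xi$.

**Lemma 4.1 (raising $n$).** *Let $r\ge1$ and $\ell\in\mathbb Z$. Put*
$$n'=n+r,\qquad x'=x-r(2\ell+1),\qquad c(m)=\tfrac r2(m-\ell)(m-\ell-1),$$
*and use primes for the objects attached to $(n',x')$. Then $L'_m=U^{c(0)-c(m)}L_m$. There is a cobordism map $C$ from $Y_n$ to $Y_{n'}$ with*
$$Ce=\pm U^{c(0)}e',\qquad P'_mC=\epsilon_mU^{c(0)}P_m,\quad\epsilon_m=\pm1.\tag{5}$$
*For $n>0$, the second identity holds with the same signs on $HF^+$ and $HF^\infty$.*

*Proof.* The assertion about $L_m'$ follows from the identity $w'_m=U^{c(m)-c(0)}w_m$.

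The double $N\cup\bar N$ is a sphere bundle with fiber $F$ and sections $\Sigma_\pm$ of square $\pm n$. Blow up $r$ points of $\Sigma_-$, with exceptional classes $E_i$. The proper transform $\Sigma_-'=\Sigma_--\sum E_i$ has neighborhood $\bar N'$. Let $W$ be the region between $N$ and $\bar N'$. Then
$$W\cup\bar N'=\bar N\,\#\,r\overline{\mathbb{CP}}{}^2,\qquad N\cup W=N'\,\#\,r\overline{\mathbb{CP}}{}^2.$$
In the second decomposition, the exceptional classes are $F-E_i$ and the zero section is $\Sigma_++\sum(F-E_i)$.

Extend the double of $\mathfrak t$ by requiring $c_1\cdot E_i=2\ell+1$. Then $c_1\cdot(F-E_i)=-(2\ell+1)$, and $c_1$ equals $x'$ on both new sections. Subtracting $m\Sigma'_-$ changes nothing on $N\cup W$. On $W\cup\bar N'$ it gives the blow-up of $\mathfrak t_m$ with $c_1\cdot E_i=2(\ell-m)+1$.

Let $C$ be the map of $W$, or its constant coefficient if $n=0$. The composition law and blow-up formula give $Ce=\pm U^{c(0)}e'$ and $G'_mC=\pm U^{c(m)}G_m$. No sum over rim tori occurs, because they bound in the disc bundles. ∎

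For $r=1$, the maps $C$ with $\ell\in\mathbb Z$ are the components of the second map in (F3).

Next we keep $n,x$ fixed and use hats for genus $g+1$. Write $a=a_{g+1}$ and $b=b_{g+1}$. Let $\pi:\hat V\to V$ take the coefficient of $a$ in
$$\hat V=V\oplus aV\oplus bV\oplus abV.$$
Since $\hat w_m=(1+m\,ab/U)w_m$, we have $aL_m\subset\hat L_m$ and $\pi(\hat L_m)\subset L_m$.

**Lemma 4.2 (raising $g$).** *There is a cobordism map $H$ from $Y_n$ to $\hat Y_n$ with*
$$He=\pm a\hat e,\qquad \hat P_mH=\pm aP_m.\tag{6}$$
*For $n>0$, the second identity holds with the same signs on $HF^+$ and $HF^\infty$. For $n=0$, the map $H$ is $\Gamma$-linear.*

*Proof.* Attach a 1-handle to $\Sigma\times I$, with belt circle $a$ and with $b$ running over it. Extend the disc bundle and the structures $\mathfrak t_m$ over this 3-manifold. Let $W$ be the associated circle bundle, and let $H$ be its map.

The 5-dimensional disc bundle is $N\times I$ with a 1-handle attached. Dually, it is $\hat N\times I$ with a 2-handle attached along $a$. Its boundary therefore gives the following two descriptions.

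First, $N\cup W$ is $\hat N$ surgered along $a$. In the standard handle decomposition of $\hat N$, this replaces one $S^1\times B^3$ by $D^2\times S^2$. The relative invariant of $S^1\times B^3$ is the top generator of $HF^-(S^1\times S^2)$. That of $D^2\times S^2$ is $\pm a$ times this generator. Applying the remaining handles gives $He=\pm a\hat e$.

Second, $W$ capped with the oppositely oriented $\hat N$ is $\bar N\#(S^1\times S^3)$. Here $a$ is null-homologous and $b$ generates the new summand of $H_1$. That summand consists of a 1-handle followed by a 3-handle. Its map is zero with no insertion, and is $\pm\mathrm{id}$ with $b$ inserted.

So the functional $\operatorname{Res}(\,\cdot\,\hat G_mH\xi)$ vanishes on $B+a\hat B$, and takes the value $\pm\operatorname{Res}(zG_m\xi)$ on $bz$. This says that $\hat G_mH\xi=\pm aG_m\xi$. Finally, $a\hat w_m=aw_m$. ∎

**Lemma 4.3.** *The signs of the maps $G_m$ can be chosen so that the following hold.*

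*(a) Every profile is linked.*

*(b) If $n>0$, all the $P_m$ agree on $HF^\infty$ and identify it with $V$. If $n=0$, then $G_m(\xi)=G_0(t^{-m}\xi)$, after possibly replacing $t$ by $-t$.*

*(c) The sign in the second identity of (6) is independent of $m$. If $n>0$, so is $\epsilon_m$ in (5).*

*(d) An element of $HF^+$ is determined by its profile.*

*Proof.* Fix $m$ and apply Lemma 4.1 with $\ell=m$ and $r$ large. Then $s'_m=s_m$ and $c(m)=c(m+1)=0$. So multiplication by $U^{c(0)}$ carries $L_m$ and $L_{m+1}$ onto $L'_m$ and $L'_{m+1}$.

By (4), $P'_{m+1}=\pm P'_m$ on $HF^\infty(Y_{n'})$, and this group maps onto $HF^+(Y_{n'})$. By (5) there is therefore a sign $\sigma_m$, independent of $\xi$, such that $P_m\xi$ and $\sigma_mP_{m+1}\xi$ have a common lift.

Suppose $n>0$. The same argument gives $P_m=\sigma_mP_{m+1}$ on $HF^\infty$. Choose the signs of the $G_m$ successively so that all $\sigma_m=1$. With (F4), this proves (a) and (b). Evaluating (5) and (6) on $HF^\infty$ then proves (c).

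Suppose $n=0$. Choose $\sigma=\pm1$ so that, with $G_m(\xi)=G_0((\sigma t)^{-m}\xi)$, all profiles are linked at the indices $0,1$. Applying this to $(\sigma t)^{-m}\xi$ shows that they are linked at all indices.

Since $H$ is $\Gamma$-linear, the sign in (6) is independent of $m$ when the same $\sigma$ is used in both genera. Applying $\pi$ shows that a sign $\sigma$ that works in genus $g+1$ also works in genus $g$. One of the two signs works for infinitely many genera, hence for all. Absorbing it into $t$ proves (a), (b) and (c).

We prove (d) by downward induction on $n$, for all $x$ at once. For large $n$ it follows from (F5), using an $m$ with $|s_m|\le n/2$.

Suppose $\xi$ has zero profile. By (5) and induction, every map $C$ with $r=1$ kills $\xi$. By (F3), $\xi$ comes from $HF^+(Y^\#)$. If $n>0$, the map from $HF^+(Y^\#)$ is zero, because its cobordism has $b^+=1$ and $HF^\infty(Y^\#)\to HF^+(Y^\#)$ is onto. If $n=0$, then $\xi$ is divisible by every power of $U$, and so is zero by (F2). ∎

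## 5. The profile of the disc bundle

**Proposition 5.1.** *There is an integer $\kappa\ge0$, independent of $g,n,x$, with the following property. Some $\xi\in HF^+$ satisfies $\tau\xi=\pm e$ and*
$$P_m\xi=\begin{cases}\kappa,&m>0,\\0,&m\le0.\end{cases}$$

We show in §6 that $\kappa=1$.

*Proof.* The class $e$ maps to zero in $HF^\infty$, by (F1) if $n>0$ and by (F2) if $n=0$. Choose a homogeneous $\xi$ with $\tau\xi=e$, and put $p_m=P_m\xi$.

The structure $\mathfrak t\cup\mathfrak t_m$ on $N\cup\bar N$ has $c_1^2=-4m(x+mn)$. Its formal dimension is thus $2g-2-\deg w_m$. Hence $p_m$ has degree zero.

Choose common lifts $\delta_m\in V_0$ of $p_m$ and $p_{m+1}$. When $n=0$ we have $p_m=0$ for $m\ll0$, and we take $\delta_m=0$ for $m\ll0$. Define the *jumps*
$$u_m=\delta_m-\delta_{m-1}\in L_m\cap V_0.$$
In particular $u_0\in\mathbb Z$.

**Step 1. In large genus, raising $n$ preserves jumps up to sign.**

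Choose $r,\ell$, and make the same constructions for $(n',x')$. For a suitable sign, $C\xi\mp U^{c(0)}\xi'$ is killed by $\tau$, and so comes from $HF^\infty$. By Lemma 4.3(b), its profile is a constant $U^{c(0)}v$ with $v\in V_0$.

Put $y_m=\pm\delta'_m+v$ and $\tilde L_m=U^{-c(m)}L_m$. Note that $\tilde L_m$ contains both $L_m$ and $L'_m$. Dividing (5) by $U^{c(0)}$ gives
$$\epsilon_m\delta_m-y_m\in\tilde L_m,\qquad \epsilon_{m+1}\delta_m-y_m\in\tilde L_{m+1}.\tag{7}$$
If $p_m=0$, then $\delta_{m-1},\delta_m\in L_m$. In that case (7) remains true for either value of $\epsilon_m$.

Fix $j$. Choose $\nu\ge0$, independent of $g$, with
$$\tilde L_m\subset U^{-\nu}q^{-m}B\qquad\text{for }|m-j|\le1.$$
Suppose that $g\ge2\nu+2$ and that (7) holds with $\epsilon_{j-1}=\epsilon_j=\epsilon_{j+1}$. By Lemma 2.1(a), $\epsilon_j\delta_m=y_m$ for $m=j-1,j$. Subtracting gives
$$u_j=\pm u'_j.\tag{8}$$

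**Step 2. Fix $J\geq 1$. In sufficiently large genus, $u_j=0$ for $0<|j|\le J$. If $n=0$, this also holds for all $j<0$.**

Given $j\ne0$, take $\ell=j$ if $j>0$, and $\ell=j-1$ if $j<0$. Choose $r\geq 1$ with $2r>\deg w_j$. Then $c(j)=0$ and $c(0)\ge r$. So $L'_j=U^{c(0)}w_j^{-1}B$ lies in positive degrees, and $u'_j=0$.

If $n>0$, the signs $\epsilon_m$ agree by Lemma 4.3(c). Then (8) proves the claim.

Now let $n=0$. If $x>0$, then $u_j=0$ for $j<0$, because $L_j$ lies in positive degrees. If $x=0$, then $r=\nu=1$ works for every $j\neq 0$. In either case one lower bound on $g$ serves for all the remaining indices $j\le J$.

Suppose that $j\le J$ is the least nonzero index with $u_j\ne0$. It suffices to arrange $\epsilon_{j-1}=\epsilon_j=\epsilon_{j+1}$ in (7), since (8) then gives a contradiction.

If $\delta_{j-1}=0$, then $p_{j-1}=p_j=0$, and we may change $\epsilon_{j-1}$ and $\epsilon_j$ freely.

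Otherwise $j\ge1$ and $\delta_{j-1}=u_0\ne0$. Suppose $\epsilon_m\ne\epsilon_{m+1}$ for some $m\in\{j-1,j\}$ with $m\ge1$. Then (7) gives $2\delta_m\in\tilde L_m+\tilde L_{m+1}$. Since $\delta_m\equiv u_0$ modulo $L_j$, we obtain
$$2u_0q^m\in U^{-\nu}(B+q^{-1}B),$$
contrary to Lemma 2.1(b). The only remaining case is $j=1$ and $m=0$. There $p_0=0$, so we may change $\epsilon_0$. This completes Step 2.

**Step 3. Lowering the genus.**

By Step 2, in large genus the profile has the form
$$p_m=\delta+u\cdot\mathbf 1_{m>0}\qquad(|m|\le J),\tag{9}$$
with $\delta\in V_0$ and $u\in\mathbb Z$. If $n=0$, then $\delta=0$ and (9) holds for all $m\le J$.

By (6), $H\xi\mp a\hat\xi$ comes from $HF^\infty$ for a suitable sign. Hence
$$ap_m=\pm a\hat p_m+v,$$
where $v\in\hat V$ and the sign are independent of $m$, and $v=0$ if $n=0$. Applying $\pi$ shows that (9) in genus $g+1$ implies (9) in genus $g$, with the same $|u|$. So (9) holds in every genus and for every $J$.

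In large genus, $\delta_{-1}$ and $\delta_0$ are unique by Lemma 2.1(a), so $u=u_0$ is determined by the profile. Consequently $|u_0|$ takes a single value $\kappa(n,x)$ in all large genera. We may use this value in (9) for every $g$ and $J$.

For $n=0$, this is the required profile up to sign. For $n>0$ and fixed $g$, we have $V_0\subset L_m$ once $|m|$ is large. Taking $J$ large therefore gives (9) for all $m$. Now subtract from $\xi$ the image of $\delta\in V=HF^\infty$, and change its sign if necessary.

**Step 4. Independence of $(n,x)$.**

Apply (8) in large genus with $j=0$, $r=1$ and any $\ell$. When $n=0$ the condition on signs can be met, since $p_{-1}=p_0=0$. We get $\kappa(n,x)=\kappa(n+1,x')$ for all admissible $x$ and $x'$. Hence $\kappa$ is constant. ∎

## 6. Proof of Theorem A

### Reduction to algebra

There is a class $\xi_-\in HF^+$ such that $\tau\xi_-$ is the relative invariant of $Z_-$ with $\alpha_-$ inserted, and
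$$\operatorname{Res}(z\,G_m\xi_-)=\varphi^-_m(z).\tag{10}$$
For $n=0$, this is (F6). For $n>0$ we have $b^+(Z_-)\ge2$, and we take $\xi_-$ to be the mixed invariant of $Z_-$. Then (10) follows by computing $\Phi_{M_-}$ with an admissible cut inside $Z_-$. Equation (10) fixes our signs for $M_-$.

Define $\Psi(\eta)=\langle F^+_{Z_+}(\eta\otimes\alpha_+)\rangle$. By (F6), which fixes our signs for $X$, the left side of (2) is $\pm\Psi(\xi_-)$.

For each $j$, Proposition 5.1 provides a lift $\xi_j$ of the relative invariant of $(N,\mathfrak t_j)$ with
$$P_m\xi_j=\kappa\,w_j^{-1}\mathbf 1_{m>j}.$$
For $n>0$, apply the proposition to $\mathfrak t_j$, which replaces $w_m$ by $w_{m+j}w_j^{-1}$. For $n=0$, take $\xi_j=t^j\xi_0$. By (F6),
$$\Psi(z\xi_j)=\varphi_j^+(z),$$
and this fixes our signs for $M_+$.

The translations allowed in (F6) do not matter for $n>0$, since we sum over $\mathcal R$. For $n=0$ and $x\ne0$, they are fixed by degree. For $n=x=0$, they combine into the single translation allowed in the theorem.

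Choose homogeneous common lifts $\delta_m$ of $P_m\xi_-$ and $P_{m+1}\xi_-$, taking $\delta_m=0$ when both vanish. Put
$$\beta_m=w_m(\delta_m-\delta_{m-1})\in B.$$
The sum $\sum_j\beta_j\xi_j$ is finite, except possibly when $n=x=0$ and $b^+(M_-)=1$. In that case it is defined over $\mathbb Z((t))$. Its profile is
$$\kappa\sum_{j<m}(\delta_j-\delta_{j-1})=\kappa\,\delta_{m-1}\equiv\kappa P_m\xi_-\pmod{L_m}.$$
By Lemma 4.3(d), $\kappa\xi_-=\sum_j\beta_j\xi_j$. Therefore
$$\kappa\,\Psi(\xi_-)=\sum_m\varphi_m^+(\beta_m).\tag{11}$$

### Computing $\beta_m$

Put $\Lambda_m(z)=\operatorname{Res}(zw_m\delta_m)$ for $z\in V$. By (10), the element $\delta_m$ is a common lift exactly when
$$\Lambda_m=\varphi^-_m\ \text{ on }B,\qquad \Lambda_m=\varphi^-_{m+1}(U^{-s_m}q^{-1}\,\cdot\,)\ \text{ on }U^{s_m}qB.$$
These conditions are compatible by Lemma 4.3(a). By (3), both subgroups are spanned by subsets of the basis $\{U^pf_I^+\}$. We choose $\delta_m$ so that $\Lambda_m$ vanishes on all other elements of this basis.

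The functional corresponding to $w_m\delta_{m-1}$ is $\Lambda_{m-1}(U^{s_{m-1}}q\,\cdot\,)$. It equals $\varphi^-_m$ on $B$, and $\varphi^-_{m-1}(U^{s_{m-1}}q\,\cdot\,)$ on $U^{-s_{m-1}}q^{-1}B$. By (3), it vanishes on all other elements of the basis $\{U^pf_I^-\}$.

Let $R^\pm=\prod_i\bigl(\Delta_i\mp(U'-U'')\bigr)$. For either sign, a homogeneous $y\in V$ is recovered from its functional $\Lambda=\operatorname{Res}(\,\cdot\,y)$ by
$$y=(1\otimes\Lambda)\Bigl(R^\pm\sum_{p\in\mathbb Z}U'^{\,p}U''^{\,-p-1}\Bigr).\tag{12}$$
Indeed, the expression in parentheses is annihilated by $U'-U''$ and by every $\gamma'-\gamma''$ with $\gamma\in H_1(\Sigma)$. So multiplying it by $y''$ is the same as multiplying it by $y'$. Also, $1\otimes\operatorname{Res}$ sends it to $1$.

Write $R^\pm=\sum_kR_k^\pm$, where
$$\sum_kR_k^\pm\lambda^k=\prod_i\bigl(\pm(U''\pm\theta_i'')+\lambda\omega_i\mp\lambda^2(U'\mp\theta_i')\bigr).$$
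The second tensor factors in $R_k^\pm$ are the $f_I^\pm$ with $|I|=2g-k$. Let $S_k^\pm$ be the coefficient of $\lambda^k$ in the numerator of (1). Applying (3) to each factor gives
$$(q'')^{\mp1}R_k^\pm=(\pm1)^g\,U''^{\,g-k}S_k^\pm.\tag{13}$$

Apply (12), with $R^+$, to $y=w_m\delta_m$. The terms with $p<0$ have second factor in $B$. They sum to $R^+/(U'-U'')$, expanded in powers of $U''/U'$.

The terms with $p\ge0$ have second factor outside $B$. By (13), the term indexed by $(k,p)$ has second factor in $U^{s_m}qB$ exactly when $k+p\le d$, where $d=g-1-s_m$. These terms contribute $1\otimes\varphi^-_{m+1}$ applied to
$$\sum_{k+p\le d}S_k^+\,U'^{\,p}U''^{\,d-k-p}=D^+_d.$$
Thus
$$w_m\delta_m=(1\otimes\varphi^-_{m+1})(D^+_{g-1-s_m})+(1\otimes\varphi^-_m)\Bigl(\frac{R^+}{U'-U''}\Bigr).$$
The same computation with $R^-$ and the basis $\{U^pf^-_I\}$ gives
$$w_m\delta_{m-1}=(-1)^g(1\otimes\varphi^-_{m-1})(D^-_{g-1+s_{m-1}})+(1\otimes\varphi^-_m)\Bigl(\frac{R^-}{U'-U''}\Bigr).$$
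Subtract these and substitute into (11). Since $E=(R^+-R^-)/(U'-U'')$, we obtain (2) with its left side multiplied by $\kappa$.

Finally, take $M_\pm=K3$ and let $\Sigma$ be an elliptic fiber. The only nonzero invariant of $K3$ is $\pm1$, in the structure with $c_1=0$ [OS6]. For suitable $\mathfrak s$, the right side of (2) is then $\pm1$. So $\kappa$ divides $1$, and $\kappa=1$. ∎

**Example 6.1.** Proposition 5.1 now computes the perturbed invariants of $\Sigma\times S^2$ with $c_1\cdot\Sigma=2k\ge0$. They are the functionals
$$z\longmapsto\pm\operatorname{Res}(z\,U^{mk}q^m),\qquad m\ge1.$$
For $mk\le g-1$, the value on $U^{g-1-mk}$ is $\pm m^g$. This agrees with the Seiberg–Witten wall-crossing number [LL].

Take $g=3$ and $k=1$. For $m=1$ the functional equals $1$ on $U$ and on each $\theta_i$. For $m=2$ it equals $8$ on $1$. All other values on monomials vanish.

Now regard $\Sigma\times S^2$ as the fiber sum of two copies of itself, and compute the invariant $8$ by (2). The term $D_1^+=U'+U''+\sum\omega_i$ contributes $16$. The term
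$$E=-2\sum_{i<j}\Delta_i\Delta_j-2(U'-U'')^2$$
contributes $-12+4=-8$. The total is $8$, as required. The formula of [JM, Theorem 1.9] has only the terms of degree two. It gives $\pm8\pm8$, which is never $\pm8$.

## 7. Proofs of Theorems B and C

### Proof of Theorem B

Let $\chi$ be a nontrivial complex character of $H^1(\Sigma)$, viewed as the group of rim tori in $Y_n$. We claim that elements of $B$ of positive degree annihilate $HF^+(Y_n,\mathfrak t;\mathbb C_\chi)$. For $n=0$, we use the coefficients $\mathbb C_\chi[t^{\pm1}]$.

The twisted complex of $Y^\#$ is a Koszul complex on the numbers $1-\chi(\gamma)$, where $\gamma$ runs over a basis. So $HF^\circ(Y^\#;\mathbb C_\chi)=0$.

By [JM, Lemma 9.9], the fully twisted group $\widehat{HFK}(K,j)$ is free and supported in grading $j$. Thus the knot complex with coefficients in $\mathbb C_\chi$ has a model $\mathcal C$ whose generators at $(i,j)$ lie in grading $i+j$. The complexes $\mathcal C$, $\mathcal C\{i\ge0\}$ and $\mathcal C\{j\ge s\}$ compute Floer groups of $Y^\#$, so they are acyclic.

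Large surgery is computed by $A_s=\mathcal C\{i\ge0\text{ or }j\ge s\}$. Consider the exact sequences
$$0\to\mathcal C\{i<0,\ j<s\}\to\mathcal C\to A_s\to0,$$
$$0\to A_s\to\mathcal C\{i\ge0\}\oplus\mathcal C\{j\ge s\}\to\mathcal C\{i\ge0,\ j\ge s\}\to0.$$
The first shows that $H_*(A_s)$ lies in gradings at most $s-1$. The second shows that it lies in gradings at least $s-1$. So it lies in a single grading, and the claim holds for large $n$.

For each $n>0$, the twisted sequence [JM, Theorem 9.1] relates $Y_0$, $Y_n$ and $Y^\#$, equivariantly for $U$ and $H_1(\Sigma)$. Its $Y^\#$ term vanishes. The claim therefore passes from large $n$ to $n=0$, and from $n=0$ to every $n>0$.

Now let $\chi$ be a nontrivial character of $\mathcal R$, pulled back to $H^1(\Sigma)$. Apply it to the gluing formula (F6) for $X$, inserting $z$ on the cut. If $n=0$, also take the coefficient of a power of $t$. By the claim,
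$$\sum_{h\in\mathcal R}\Phi_{X,\mathfrak s+h}(z\alpha)\,\chi(h)=0.$$
If $\mathcal R$ is finite, Fourier inversion shows that the coefficients are equal. If $\mathcal R$ is infinite, the sum is finite and the trivial character is a limit of nontrivial ones. So the sum vanishes for every $\chi$, and all coefficients are zero. ∎

### Proof of Theorem C

We modify the summands along rim tori, in the spirit of Fintushel and Stern's rim surgery [FS].

The elliptic surface $E(g+1)$ is the fiber sum of two copies of
$$Q=\mathbb{CP}^2\#(4g+5)\overline{\mathbb{CP}}{}^2$$
along the fiber $\Sigma$ of a genus $g$ fibration with a section [GS, Chapters 7–8]. The elliptic fiber $F$ satisfies $F\cdot\Sigma=2$. The basic classes of $E(g+1)$ are $(g-1-2j)F$ for $0\le j\le g-1$ [JM, §1.4]. They take the values $2(g-1-2j)$ on $\Sigma$.

The complement of $\Sigma$ in $Q$ is simply connected. By Mayer–Vietoris, the rim tori therefore span $\mathbb Z^{2g}$ in $H_2(E(g+1))$. Choose parallel essential rim tori $T_+$ and $T_-$, one on each side of the neck. Let $M_\pm$ be the fiber sum of the corresponding copy of $Q$ with $K3$, along $T_\pm$ and an elliptic fiber.

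The manifolds $M_\pm$ are simply connected, because $Q$ and the complement of a fiber in $K3$ are. Each contains $\Sigma$ and a section dual to it. Each also contains a nucleus of $K3$ disjoint from the fiber used in the sum [GM]. Hence $b^+(M_\pm)\ge2$, and $M_\pm$ contains an essential torus of square zero. By [JM, Proposition 11.1], $M_\pm$ has simple type.

Their fiber sum along $\Sigma$ is
$$X=E(g+1)\,\#_{T_+}K3\,\#_{T_-}K3.$$
In this description both sums are along essential tori, and all the manifolds have $b^+\ge2$.

By (2) with $g=1$, summing with $K3$ along such a torus $T$ replaces the sequence $m\mapsto\Phi_{\mathfrak s+mT}(1)$ by its second difference, after summing over the new rim tori. The second difference of a nonzero finitely supported sequence is nonzero. So every basic structure gives a basic structure on the sum that agrees with it away from a neighborhood of $T$.

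Apply this first to $T_+$ and then to $T_-$. Both are disjoint from a copy of $\Sigma$ in the middle of the neck. Hence every value $c_1\cdot\Sigma=2(g-1-2j)$ occurs for a basic class of $X$. ∎
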